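\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\title{Principal-agent problem with multiple principals:\\ existence of equilibria and the mean field limit}
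\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Hu, Ren and Yang, $n$ principals compete for an agent who controls the intensity of his moves between them. The known existence theorem concerns the mean field game, and confines the volatility and the initial value of the contract to compact sets. We remove both constraints and prove that an exact equilibrium exists for every $n\in\{2,3,\dots,\infty\}$, provided that contracts may contain lotteries. An example shows that the unconstrained mean field game may have no equilibrium in Brownian contracts. Equilibria of the finite games accumulate only at mean field equilibria. Conversely, every mean field equilibrium yields an $\e_n$-Nash equilibrium of the original $n$-principal game, with $\e_n\to0$. Under limited liability $\e_n=O(n^{-1/2})$, and this order is sharp for independent copies of the equilibrium.
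\end{abstract}

\section{Introduction}

In a moral hazard problem, a principal designs a contract for an agent whose action she cannot observe. The continuous-time theory goes back to Holmstr\"om and Milgrom \cite{HM}. Sannikov \cite{San} took the agent's continuation value as the state variable, and Cvitani\'c, Possama\"i and Touzi \cite{CPT} turned this idea into a general reduction to stochastic control, by means of backward SDEs (BSDEs). Less is known when principals compete. Mastrolia and Ren \cite{MR} treat an agent who serves all of them at once. Brice\~no-Arias, Hern\'andez-Santib\'a\~nez and Moreno-Garrido \cite{BHM} treat a one-period contest of two principals for an exclusive agent. In labour economics, contracts for workers who search on the job are studied in \cite{BC,Lentz,MS}.

Hu, Ren and Yang \cite{HRY} introduced a continuous-time model in which the agent has one employer at a time and pays for the intensity at which he switches. Let us recall their mean field game. Given the laws $(p_t)$ of the continuation values offered by her rivals, a principal maximizes
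\begin{equation}\label{eq:intro}
\begin{gathered}
\E\Big[\int_0^T\beta_t\big(1-U(\theta_t)\big)dt-\beta_TU(Y_T)\Big],\qquad
\beta_t=\exp\Big(-\int_0^t\!\!\int a^*(y-Y_s)\,p_s(dy)\,ds\Big),\\
dY_t=-\Big(\int c^*(y-Y_t)\,p_t(dy)+\theta_t\Big)dt+\eta_t\,dW_t,\qquad Y_0\ge R,
\end{gathered}
\end{equation}
over the wage $\theta$, the volatility $\eta$ and the law of $Y_0$. Here $c^*$ is the conjugate of the switching cost and $a^*$ is its derivative. (We omit terms linear in $W$, whose sum has mean zero.) In equilibrium $p_t$ is the law of $Y_t$. Following Lacker \cite{Lac}, Theorem 4.3 of \cite{HRY} gives an equilibrium when $\eta$ and $Y_0$ are confined to compact sets.

Three questions remain. First, the compactness constraints are technical and do not belong to the contracting problem. Second, the game with finitely many principals is time-inconsistent, and no equilibrium is constructed for it. Third, Section 4.3 of \cite{HRY} proves that payoffs converge when nobody deviates, but leaves open whether mean field contracts are nearly optimal in the finite game. The backward propagation of chaos introduced there has since been made quantitative by Lauri\`ere and Tangpi \cite{LT}, and sharp by Gao, Hu and Wen \cite{GHW}. These works do not concern the principals' game, and we know of no later progress on the three questions. We answer them as follows.

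\begin{itemize}
\item \emph{Existence} (Theorem \ref{thm:exist}). Let each principal make her payments depend on lotteries of her own, which the agent observes as they are drawn. Then an exact symmetric equilibrium exists for every $n\in\{2,3,\dots,\infty\}$, without compactness constraints.
\item \emph{Approximation} (Theorem \ref{thm:approx} and Corollary \ref{cor:brown}). Limits of finite equilibria are mean field equilibria. Each mean field equilibrium gives an $\e_n$-Nash equilibrium of the Brownian game of \cite{HRY}, even though a deviating principal may contract on the noises of all her rivals. Under limited liability, $\e_n=O(n^{-1/2})$.
\item \emph{Sharpness} (Theorem \ref{thm:example}). For some data satisfying the assumptions of \cite{HRY}, the unconstrained game \eqref{eq:intro} has no equilibrium, so the class of contracts has to be enlarged. The same example shows that the rate $n^{-1/2}$ is attained.
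\end{itemize}

The game \eqref{eq:intro} takes the viewpoint of the current employer. If the first employer is drawn uniformly, payoffs have order $1/n$, and the limit of the rescaled game contains an additional recruitment term. The existence and approximation theorems cover both games.

Lotteries are a classical convexifying device, see \cite{PT,MS}, and Kr\v{s}ek and Possama\"i \cite{KP} use randomization to obtain optimal contracts for a single principal. Our main tool is the adapted distribution of Hoover and Keisler \cite{HK}. Compactness in the corresponding topology is studied in general by Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ}, and we prove the variant that we need. The point is that the agent's BSDE is continuous in this topology. We can therefore treat whole contracts as strategies in a static game, and no dynamic programming is needed for the principals.

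Section \ref{sec:model} describes the model. Existence is proved in Section \ref{sec:exist} and approximation in Section \ref{sec:approx}. Section \ref{sec:example} contains the example.

\section{Moral hazard problem: contracts with lotteries}\label{sec:model}

Fix a horizon $T>0$ and a reservation value $R\in\R$. Let $I_t\in\{1,\dots,n\}$ be the agent's employer at time $t$. The output of principal $i$ is $\int_0^t\one_{\{I_s=i\}}ds+W^i_t$, where $W^i$ is a Brownian motion. She pays a wage $\theta^i_t$ while $I_t=i$, and a lump sum $\xi^i$ if $I_T=i$. A payment $x$ costs her $U(x)$. The agent moves to $j\ne I_t$ with an intensity $a^j_t/(n-1)$ of his choice, at the running cost $c(a^j_t)/(n-1)$. He maximizes expected payments minus costs.

The following assumption is in force throughout.

\begin{assumption}\label{ass}
\emph{(i)} The function $c:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, $c(0)<\infty$, and $c=\infty$ on $(\bar a,\infty)$ for some $\bar a<\infty$. For each $y\in\R$, the supremum $c^*(y):=\sup_{a\ge0}\{ay-c(a)\}$ is attained at a unique point $a^*(y)$.

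\emph{(ii)} Payments take values in $D=\R$ or in $D=[\ell,\infty)$. The function $U:D\to\R$ is convex and continuous, and $U(x)/|x|\to\infty$ as $|x|\to\infty$ in $D$.
\end{assumption}

Thus $c^*$ is convex, $\bar a$-Lipschitz and bounded below by $-c(0)$. Its derivative $a^*$ is nondecreasing, uniformly continuous and $[0,\bar a]$-valued. We call the case $D=[\ell,\infty)$ \emph{limited liability}. Put $\bar U:=U-\min U$ on $D$ and $\bar U:=\infty$ elsewhere.

\begin{definition}
A \emph{contract} $\g$ consists of a probability space with a completed filtration $\mathbb F=(\cF_t)_{t\le T}$, a progressive process $\theta$ and an $\cF_T$-measurable variable $\xi$, such that
\[
\cK(\g):=\E\Big[\int_0^T\bar U(\theta_t)dt+\bar U(\xi)\Big]<\infty .
\]
It is \emph{Brownian} if $\mathbb F$ is generated by one Brownian motion. We write $\cC_K$ for the contracts with $\cK\le K$, and $\g^{+\delta}$ for the contract in which $\xi$ is replaced by $\xi+\delta$.
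\end{definition}

Filtrations need not be right-continuous. A martingale $\E[Z|\cF_t]$ agrees with the c\`adl\`ag martingale $\E[Z|\cF_{t+}]$ except at countably many times, so the distinction never affects a time integral.

\subsection{Agent's problem}

Consider $n$ contracts defined on one filtered space, and the system
\begin{equation}\label{eq:bsde}
Y^i_t=\E\Big[\xi^i+\int_t^T\Big(\theta^i_s+\frac1{n-1}\sum_{j\ne i}c^*(Y^j_s-Y^i_s)\Big)ds\,\Big|\,\cF_t\Big],\qquad 1\le i\le n .
\end{equation}
The next statement is \cite[Proposition 2.6]{HRY} in a general filtration.

\begin{proposition}
System \eqref{eq:bsde} has a unique solution bounded in $L^1$. The value of an agent who starts at $i$ is $\E Y^i_0$, and his optimal control is $a^j_t=a^*(Y^j_t-Y^{I_t}_t)$.
\end{proposition}

\begin{proof}
Picard iteration converges in the norm $\sup_te^{Lt}\max_i\E|Y^i_t|$ for $L>2\bar a$. Pass to c\`adl\`ag versions, and generate the moves by thinning an independent Poisson process of rate $\bar a$. Put $y^j_s=Y^j_s-Y^{I_s}_s$. It\^o's formula for $Y^{I_t}_t$ shows that the agent's expected utility is
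\[
\E Y^i_0-\frac1{n-1}\E\int_0^T\sum_{j\ne I_s}\big(c^*(y^j_s)-a^j_sy^j_s+c(a^j_s)\big)ds .
\]
The martingale terms have mean zero. Indeed, between Poisson points they are increments of the uniformly integrable martingale parts of the $Y^j$, and the number of points is integrable and independent of $\cF_T$. Each summand is nonnegative, and vanishes exactly when $a^j_s=a^*(y^j_s)$.
\end{proof}

\subsection{Principals' problem}

Given $\cF_T$, the optimally controlled process $I$ is a Markov chain. Its transition probabilities from time $0$ satisfy $P_0(k,i)=\one_{\{k=i\}}$ and
\begin{equation}\label{eq:kolm}
\dot P_t(k,i)=\frac1{n-1}\sum_{j\ne i}\Big(P_t(k,j)\,a^*(Y^i_t-Y^j_t)-P_t(k,i)\,a^*(Y^j_t-Y^i_t)\Big).
\end{equation}
For a bounded weight process $w$, put
\[
\cJ(w,\g):=\E\Big[\int_0^Tw_t\big(1-U(\theta_t)\big)dt-w_TU(\xi)\Big].
\]
If $I_0=k$, the expected profit of principal $i$ is $\cJ(P_\cdot(k,i),\g^i)$. Fix $\kappa\in\{0,1\}$ and define
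\[
m^i_t:=P_t(i,i)+\kappa\sum_{k\ne i}P_t(k,i),\qquad \rho^i_t:=\sum_kP_t(k,i).
\]
The payoff of principal $i$ is $\cJ(m^i,\g^i)$. For $\kappa=0$ this is her profit when she is the first employer. For $\kappa=1$ it is $n$ times her profit when $I_0$ is uniform.

Suppose that principal $1$ offers $\g$ and all others offer $\g'$, on the product of the $n$ filtered spaces. We write
\[
J_n(\g,\g'):=\cJ(m^1,\g),\qquad G_n(\g,\g'):=\E Y^1_0 .
\]

\subsection{Infinite number of principals}

Let the population offer $\g'$, and denote expectation on its space by $\E'$. For a contract $\g$, define $(Y,m)$ by
\begin{equation}\label{eq:mf}
Y_t=\E\Big[\xi+\int_t^T\big(\theta_s+F(s,Y_s)\big)ds\,\Big|\,\cF_t\Big],\qquad
\dot m_t=\kappa B(t,Y_t)-m_tA(t,Y_t),\quad m_0=1,
\end{equation}
where
\[
F(t,y)=\E'c^*(Y'_t-y),\qquad A(t,y)=\E'a^*(Y'_t-y),\qquad B(t,y)=\E'\big[\rho'_t\,a^*(y-Y'_t)\big].
\]
Here $(Y',\rho')$ solves the McKean--Vlasov system obtained from \eqref{eq:mf} by taking $\g=\g'$ and $\kappa=1$. Both systems are uniquely solvable by Picard iteration. Put $J_\infty(\g,\g'):=\cJ(m,\g)$ and $G_\infty(\g,\g'):=\E Y_0$. For $\kappa=0$ we have $m=\beta$, as in \eqref{eq:intro}. For $\kappa=1$, the term $B$ accounts for recruitment.

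\begin{definition}
Let $n\in\{2,3,\dots,\infty\}$. A contract $\g$ is \emph{feasible} against $\g'$ if $G_n(\g,\g')\ge R$. It is a \emph{best response} if it maximizes $J_n(\cdot,\g')$ among feasible contracts. An \emph{equilibrium} is a best response to itself.
\end{definition}

Participation is thus decided before any lottery is drawn. The \emph{mixture} of two contracts is defined on the disjoint union of their spaces, the component being revealed at time $0$. All the equations split along the two components, so $\cK$, $J_n(\cdot,\g')$ and $G_n(\cdot,\g')$ are affine under mixing.

By superlinearity,
\[
\tau(b):=\sup_{\g\in\cC_K}\E\Big[\int_0^T(|\theta_t|-b)^+dt+(|\xi|-b)^+\Big]\longrightarrow0\qquad\text{as }b\to\infty .
\]
On a grid $t_k=kh$ with $h=T2^{-N}$, let $\lceil t\rceil$ be the first grid point after $t$. Constants below do not depend on $n$, unless $n$ is fixed.

\begin{lemma}\label{lem:apriori}
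\emph{(a)} The processes $m$ and $\rho$ take values in $[e^{-\bar aT},\bar m]$, where $\bar m:=1+2\bar aT$, and are Lipschitz in time with a deterministic constant.

\emph{(b)} If all contracts lie in $\cC_K$, then for every $b\ge0$ each continuation value $Y$ satisfies
\[
\sup_t\E\big(|Y_t|-C(1+b)\big)^+\le C\tau(b),\qquad \int_0^T\E|Y_t-Y_{\lceil t\rceil}|\,dt\le C\big(\tau(b)+(1+b)\sqrt h\big).
\]
If all payments are bounded by $b$, then $|Y|\le C(1+b)$.

\emph{(c)} There are a constant contract $\g^\circ$ and a number $C_0$ such that, for all $n,\g,\g'$,
\[
G_n(\g^\circ,\g')\ge R+1,\qquad J_n(\g^\circ,\g')\ge-C_0,\qquad J_n(\g,\g')\le C_0-e^{-\bar aT}\cK(\g).
\]
\end{lemma}

\begin{proof}
(a) Each process starts from $1$, has an exit rate in $[0,\bar a]$, and has an inflow in $[0,2\bar a]$. The last bound follows from $\sum_j\rho^j_t=n$ for finite $n$. For $n=\infty$ it follows from $\E'\rho'_t=1$, which holds because the two terms in the equation for $\rho'$ have the same mean.

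(b) Gronwall's lemma in $L^\infty$ gives the last assertion. Gronwall's lemma in $L^1$ shows that clipping all payments to $[-b,b]$ changes $Y_t$ by at most $C\tau(b)$ in $L^1$. The clipped solution is the sum of a martingale and a time-Lipschitz process, with bounds $C(1+b)$. Orthogonality of martingale increments and the Cauchy--Schwarz inequality give the term $(1+b)\sqrt h$.

(c) Take $\theta=\xi$ equal to a large constant, and use $c^*\ge-c(0)$ and (a).
\end{proof}

\section{Equilibria: existence}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Under Assumption \ref{ass}, an equilibrium exists for every $n\in\{2,3,\dots,\infty\}$ and $\kappa\in\{0,1\}$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 4.3]{HRY}, the theorem needs neither the compactness constraints, nor polynomial growth of $U$, nor Lipschitz continuity of $a^*$. Under limited liability it allows increasing costs such as $U(x)=e^x-1$. We do require $c(0)<\infty$, that is, the agent may refrain from searching. The strategy set is larger than in \cite{HRY}. Proposition \ref{prop:dense} shows that it is the closure of the set of Brownian contracts, and Theorem \ref{thm:example} shows that passing to the closure is necessary.
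\end{remark}

\subsection{Compactness of the set of contracts}

Let $\T$ be the set of dyadic multiples of $T$ in $(0,T]$, and put $\Theta_t=\int_0^t\theta_sds$. Let $\cA$ be the countable set of formal expressions generated from the symbols $1$, $\tanh\xi$ and $\tanh\Theta_r$ by the operations $(f,g)\mapsto fg$ and $f\mapsto(f|r)$, where $r\in\T$. Given a contract, evaluate these expressions, reading $(f|r)$ as a conditional expectation given $\cF_r$. This gives a random element $X=(X_f)_{f\in\cA}$ of the compact metrizable space
\[
S:=\{x\in[-1,1]^{\cA}:\ x_1=1,\ x_{fg}=x_fx_g\text{ for all }f,g\}.
\]
Its law $\Lambda(\g)$ is the \emph{adapted law} of $\g$. We write $\g_k\to\g$ if the adapted laws converge weakly. The coordinates span a dense subalgebra of $C(S)$, so this means that $\E X_f$ converges for each $f$. Since $\xi$ and $\Theta$ are functions of $X$, the cost $\cK(\g)$ depends only on $\Lambda(\g)$.

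\begin{lemma}\label{lem:compact}
The set $\Lambda(\cC_K)$ is convex and compact, and $\cK$ is lower semicontinuous on it.
\end{lemma}

\begin{proof}
Convexity follows by mixing. Let $\g_k\in\cC_K$ and $\Lambda(\g_k)\to Q$. On $(S,Q)$, let $\cG_t$ be the completed $\sigma$-field generated by the $x_{(f|r)}$ with $r\le t$. Under each $\Lambda(\g_k)$ we have
\[
x_{(f|T)}=x_f,\qquad x_{(\tanh\Theta_r|r)}=x_{\tanh\Theta_r},\qquad \E\big[(x_f-x_{(f|r)})\,g\big]=0,
\]
for every monomial $g$ in the generators of $\cG_r$. These relations pass to $Q$. In particular,
\begin{equation}\label{eq:cond}
\E^Q[x_f|\cG_r]=x_{(f|r)} .
\end{equation}
The variables $\xi$ and $\Theta_r$ of the $\g_k$ are bounded in $L^1$. Hence $\xi:=\operatorname{artanh}x_{\tanh\xi}$ and $\Theta_r:=\operatorname{artanh}x_{\tanh\Theta_r}$ are finite $Q$-a.s., and their joint law is the limit of the corresponding laws for $\g_k$.

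Put $\Theta_0=0$, and let $\theta^N$ be the step function of difference quotients of $\Theta$ on the grid of mesh $T2^{-N}$. By Jensen's inequality and the portmanteau theorem,
\[
\E^Q\Big[\int_0^T\bar U(\theta^N_t)dt+\bar U(\xi)\Big]\le\liminf_k\cK(\g_k).
\]
The integral is nondecreasing in $N$, so it is bounded for almost every $x$. For such $x$, the sequence $(\theta^N)$ is a uniformly integrable dyadic martingale on $[0,T]$. It converges a.e.\ and in $L^1$ to a function $\theta$ with $\Theta_r=\int_0^r\theta_tdt$. Left difference quotients give a progressive version of $\theta$. By Fatou's lemma we obtain a contract of cost at most $\liminf_k\cK(\g_k)$. By \eqref{eq:cond} and induction on $f$, it satisfies $X_f=x_f$, so its adapted law is $Q$.
\end{proof}

\subsection{Continuity of the payoffs}

Fix $n$ and $K$. For each pair $(\g,\g')\in\cC_K^2$, let $H=H(\g,\g')$ be a random variable. It is defined on the product of the $n$ spaces if $n<\infty$, and on the space of $\g$ if $n=\infty$. Let $\mathbf X$ denote $(X^1,\dots,X^n)$ in the first case and $X$ in the second. Call $H$ \emph{regular} if for every $\e>0$ there is a continuous function $\varphi$ such that
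\[
\E\big|H-\varphi\big(\mathbf X,\Lambda(\g')\big)\big|\le\e\qquad\text{for all }(\g,\g')\in\cC_K^2 .
\]
The expectation of a regular variable is a continuous function of $(\Lambda(\g),\Lambda(\g'))$.

\begin{lemma}\label{lem:regular}
For $r\in\T$, the variables $\xi$, $\Theta_r$, $Y_r$ and $m_r$ are regular (with any index $i$ if $n<\infty$). The function $G_n$ is continuous on $\cC_K^2$.
\end{lemma}

\begin{proof}
Regularity is preserved by uniform $L^1$-limits, by uniformly continuous functions of finitely many variables, and by products of bounded variables. It is also preserved by the following two operations.

The first is conditioning at a time $r\in\T$. By the Stone--Weierstrass theorem we may take $\varphi$ to be a sum of terms $\psi(Q)\prod_ix^i_{f_i}$ with $\psi$ continuous. By independence, conditioning replaces such a term by $\psi(Q)\prod_ix^i_{(f_i|r)}$.

The second, for $n=\infty$, maps regular vectors $H,\tilde H$ to $\E'\big[g\big(H(\g,\g'),\tilde H(\g',\g')\big)\big]$, where $g$ is uniformly continuous and $\E'$ integrates the second argument. This is approximated by the continuous function $\int g\big(\varphi(x,Q),\tilde\varphi(x',Q)\big)Q(dx')$.

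The variables $\xi$ and $\Theta_r$ are regular, since their clipped versions are continuous functions of one coordinate and $\tau(b)\to0$. Let $\Phi$ denote the interaction term in \eqref{eq:bsde} or \eqref{eq:mf}. For $n=\infty$ we regard it as acting on the pair $(Y,Y')$. Consider the scheme
\[
\bar Y_T=\xi,\qquad \bar Y_{t_k}=\E\big[\bar Y_{t_{k+1}}+\Theta_{t_{k+1}}-\Theta_{t_k}+h\Phi(\bar Y_{t_{k+1}})\,\big|\,\cF_{t_k}\big],\quad k\ge1 .
\]
All its variables are regular. For a fixed pair $(\g,\g')$, let $e_k$ be the $L^1$ error at $t_k$, summed over the components. Then
\[
e_k\le(1+Ch)e_{k+1}+C\int_{t_k}^{t_{k+1}}\E|Y_s-Y_{t_{k+1}}|\,ds,
\]
where the last term is also summed over the components. By Lemma \ref{lem:apriori}(b), $\max_ke_k\to0$ uniformly on $\cC_K^2$. Hence $Y_r$ is regular. The same estimate shows that $G_n$ is the uniform limit of the continuous functions $\E[\xi+\Theta_T+h\sum_{k\ge1}\Phi(Y_{t_k})]$, taken in the component of principal $1$.

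Finally, apply the explicit Euler scheme to the linear equations for $P$, or for $(m,\rho')$, with $Y_t$ frozen at $Y_{\lceil t\rceil}$. The scheme is bounded and regular. By Gronwall's lemma, its $L^1$ error is at most $Ch$ plus a constant times the $L^1(dt\otimes d\Prob)$ error in the rates $a^*(\cdot)$. This tends to zero uniformly, by Lemma \ref{lem:apriori}(b) and the uniform continuity of $a^*$.
\end{proof}

\begin{proposition}\label{prop:usc}
Let $\g_k\to\g$ and $\g'_k\to\g'$ in $\cC_K$, and let $m^{(k)}$ be the weight defining $J_n(\g_k,\g_k')$. Let $w^{(k)}$ satisfy the bounds of Lemma \ref{lem:apriori}(a) and $\E\sup_t|w^{(k)}_t-m^{(k)}_t|\to0$. Then
\[
\limsup_k\cJ(w^{(k)},\g_k)\le J_n(\g,\g').
\]
If moreover $\cK(\g_k)\to\cK(\g)$, then $\cJ(w^{(k)},\g_k)\to J_n(\g,\g')$.
\end{proposition}

\begin{proof}
Put $L(w,\g)=\E[\int_0^Tw_t\bar U(\theta_t)dt+w_T\bar U(\xi)]$. The sum $\cJ+L$ is a linear combination of $\E\int_0^Tw_tdt$ and $\E w_T$. It converges along the sequence, by Lemma \ref{lem:regular} and the Lipschitz bound in time. With $\theta^N$ as above, define
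\[
L_N(w,\g)=\E\Big[\int_0^Tw_{\lceil t\rceil}\big(\bar U(\theta^N_t)\wedge N\big)dt+w_T\big(\bar U(\xi)\wedge N\big)\Big].
\]
Jensen's inequality gives $L_N\le L+CK2^{-N}$, and Fatou's lemma gives $\liminf_NL_N\ge L$. For fixed $N$, Lemma \ref{lem:regular} yields $L_N(w^{(k)},\g_k)\to L_N(m,\g)$. Therefore $\liminf_kL(w^{(k)},\g_k)\ge L(m,\g)$, which is the first claim.

The same argument applies to the weights $\bar m-w^{(k)}$. Since $L(w,\g)+L(\bar m-w,\g)=\bar m\cK(\g)$, the second claim follows.
\end{proof}

In particular $J_n$ depends only on adapted laws. From now on we identify contracts with their adapted laws.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemma \ref{lem:apriori}(c), choose $K$, independent of $n$, such that $\g^\circ\in\cC_K$ and every contract outside $\cC_K$ does strictly worse than $\g^\circ$. For $\g'\in\cC_K$, the feasible part of $\cC_K$ is nonempty, convex and compact, and $J_n(\cdot,\g')$ is affine and upper semicontinuous on it. So the best responses to $\g'$ form a nonempty convex subset of $\cC_K$.

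We check that the graph is closed. Let $\g_k$ be a best response to $\g_k'$, with $\g_k\to\g$ and $\g'_k\to\g'$. Then $\g$ is feasible against $\g'$. Let $\tilde\g\in\cC_K$ be feasible against $\g'$, and let $\tilde\g_\alpha$ be its mixture with $\g^\circ$, the latter having weight $\alpha\in(0,1)$. Since $G_n(\tilde\g_\alpha,\g')\ge R+\alpha$, this contract is feasible against $\g'_k$ for large $k$. By Proposition \ref{prop:usc},
\begin{equation}\label{eq:closed}
J_n(\g,\g')\ge\limsup_kJ_n(\g_k,\g'_k)\ge\liminf_kJ_n(\g_k,\g'_k)\ge\lim_kJ_n(\tilde\g_\alpha,\g'_k)=J_n(\tilde\g_\alpha,\g').
\end{equation}
Letting $\alpha\to0$ shows that $\g$ is a best response to $\g'$.

The Kakutani--Fan--Glicksberg theorem \cite{Gli} states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point, if its graph is closed and its values are nonempty and convex. A fixed point of the best response correspondence is an equilibrium.
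\end{proof}

\subsection{Density of Brownian contracts}

\begin{proposition}\label{prop:dense}
For every contract $\g$ there are bounded Brownian contracts $\g_N\to\g$ with $\cK(\g_N)\to\cK(\g)$. If the payments of $\g$ lie in a closed interval, those of $\g_N$ may be taken in the same interval.
\end{proposition}

\begin{proof}
On the grid of mesh $h=T2^{-N}$, let $Z_k=(X_{(f|r)}:f\in\cA,\ r\le t_k)$ for $k\ge1$. Every probability kernel into a Polish space can be realized as a function of an independent Gaussian variable. So we can build a copy $(\tilde Z_k)$ of $(Z_k)$ on Wiener space, in which $\tilde Z_k$ is a function of $\tilde Z_{k-1}$ and $W_{t_k}-W_{t_{k-1}}$. The last term determines a copy $\tilde X$ of $X$, hence copies $\tilde\xi$ and $\tilde\Theta$, and
\[
\E[\tilde X_f|\cF^W_{t_k}]=\E[\tilde X_f|\tilde Z_k]=\tilde X_{(f|t_k)},\qquad k\ge1 .
\]
Fix $x_0\in D$ in the given interval. Let $\g_N$ pay $\tilde\xi$ at time $T$, the wage $x_0$ on $(0,h]$, and the wage $(\tilde\Theta_{t_k}-\tilde\Theta_{t_{k-1}})/h$ on $(t_k,t_{k+1}]$, all clipped to $[-N,N]$. For large $N$, clipping does not increase $\bar U$, so $\cK(\g_N)\le\cK(\g)+h\bar U(x_0)$.

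For fixed $r\in\T$, the cumulative wage of $\g_N$ at $r$ differs from $\tilde\Theta_r$ in $L^1$ by at most $h|x_0|+\E\int_{r-h}^r|\theta_t|dt+\tau(N)$, which tends to zero. The terminal payments are treated likewise. By induction on $f$, the variable $X_f$ of $\g_N$ differs from $\tilde X_f$ by $o(1)$ in $L^1$. Thus $\g_N\to\g$, and the costs converge by lower semicontinuity.
\end{proof}

\section{Mean field game: approximation}\label{sec:approx}

In this section we also assume that $a^*$ is Lipschitz, as in \cite[Assumption 4.2]{HRY}. In that paper a contract may depend on the noises of all the principals. We therefore allow a wider class of deviations than in Section \ref{sec:exist}.

\begin{definition}
An \emph{informed deviation} against $\g'$ is a contract $\g$, with filtration $(\cH_t)$, whose space also carries independent copies $(\mathbb F^j,\theta^j,\xi^j)$, $2\le j\le n$, of $\g'$. We require $\cF^j_t\subset\cH_t$ and $\E[Z|\cH_t]=\E[Z|\cF^j_t]$ for all $t>0$ and all integrable $\cF^j_T$-measurable $Z$. Its payoff and feasibility are determined by \eqref{eq:bsde} and \eqref{eq:kolm} in $(\cH_t)$.

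We call $\g'$ \emph{$\e$-Nash} for $n$ principals if $G_n(\g',\g')\ge R$ and no feasible informed deviation earns more than $J_n(\g',\g')+\e$.
\end{definition}

So the deviating principal may use her rivals' lotteries, but she cannot foresee them.

\begin{theorem}\label{thm:approx}
\emph{(i)} For each finite $n$, let $\g_n$ be an equilibrium with $n$ principals. The sequence $(\g_n)$ is relatively compact. Every limit point is a mean field equilibrium, and the payoffs converge along the corresponding subsequence.

\emph{(ii)} Let $\g^*$ be a mean field equilibrium. There are numbers $\e_n\to0$ and $\delta_n\in[0,\e_n]$ such that $(\g^*)^{+\delta_n}$ is $\e_n$-Nash for $n$ principals. There are also bounded Brownian contracts $\hat\g_n\to\g^*$ which are $\e_n$-Nash for $n$ principals.

\emph{(iii)} Under limited liability one can take $\e_n=Cn^{-1/2}$ in \emph{(ii)}.
\end{theorem}

\begin{corollary}\label{cor:brown}
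Consider the game of \cite{HRY}, in which every principal may offer any contract adapted to $W=(W^1,\dots,W^n)$, subject to $Y^i_0\ge R$. Let principal $i$ offer $\hat\g_n$, driven by $W^i$. If $\kappa=0$, this profile is an $(\e_n+C/n)$-Nash equilibrium for every law of $I_0$. If $\kappa=1$ and $I_0$ is uniform, it is an $(\e_n/n)$-Nash equilibrium.
\end{corollary}

\subsection{Agent's problem: backward propagation of chaos}

The following estimate uses the synchronous coupling of Sznitman \cite{Szn}, as do \cite{HRY,LT}. Here it must be uniform over the deviations, which are controlled only in $L^1$. For $\g'\in\cC_K$ put
\[
r_n:=\inf_{b\ge0}\Big\{\frac{1+b}{\sqrt n}+\sup_t\E'(|Y'_t|-b)^+\Big\}.
\]
By Lemma \ref{lem:apriori}(b), $r_n\to0$ uniformly on $\cC_K$, and $r_n=O(n^{-1/2})$ if $\g'$ is bounded.

\begin{proposition}\label{prop:chaos}
Let $\g'\in\cC_K$ and $\delta\ge0$, and let $\g\in\cC_K$ be an informed deviation against $(\g')^{+\delta}$. Denote the processes of the $n$-principal game by $Y^{n,i}$ and $m^{n,1}$. Let $(Y^1,m^1)$ solve \eqref{eq:mf} for $(\g,\g')$, and let $(Y^j,\rho^j)$, $j\ge2$, be the rivals' copies of $(Y',\rho')$. Then
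\[
\max_i\sup_{t>0}\E|Y^{n,i}_t-Y^i_t|+\big|\E Y^{n,1}_0-G_\infty(\g,\g')\big|+\E\sup_t|m^{n,1}_t-m^1_t|\le C(\delta+Tr_n).
\]
The constant depends only on $c$ and on upper bounds for $T$ and $\max_i\sup_t\E|Y^i_t|$.
\end{proposition}

\begin{proof}
Write $\langle\cdot\rangle$ for the average over $j=2,\dots,n$, and put
\begin{align*}
\Delta_t:=\sup_y\Big(&\big|\langle c^*(Y^j_t-y)\rangle-F(t,y)\big|+\big|\langle a^*(Y^j_t-y)\rangle-A(t,y)\big|\\
&+\big|\langle\rho^j_ta^*(y-Y^j_t)\rangle-B(t,y)\big|\Big).
\end{align*}
A Lipschitz function can be written as $\phi(z)=\phi(0)+\int\phi'(x)\psi_x(z)dx$, where $\psi_x(z)=\one_{\{0<x<z\}}-\one_{\{z<x<0\}}$. In the three terms of $\Delta_t$, the derivative $\phi'$ is bounded uniformly in $y$. The constant $\phi(0)$ cancels in the first two terms, and contributes at most $\bar a|\langle\rho^j_t\rangle-1|$ to the third. The centred averages of $\psi_x(Y^j_t)$ and $\rho^j_t\psi_x(Y^j_t)$ have $L^1$ norm at most $C\min\{n^{-1/2},\Prob(|Y^2_t|>|x|)\}$. Integrating in $x$ gives $\E\Delta_t\le Cr_n$.

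For $t>0$, each $Y^j$ satisfies its equation in the filtration $(\cH_t)$. Put $u_t=\max_i\E|Y^{n,i}_t-Y^i_t|$. In the driver of $Y^{n,i}$, replacing every $Y^{n,j}$ by $Y^j$ costs at most $2\bar au_t$ in $L^1$. For $i\ge2$, replacing the sum over $j\ne i$ by the sum over $j\ge2$ costs at most $\bar a\E|Y^1_t-Y^i_t|/(n-1)$. The remaining error is at most $\Delta_t$. Hence
\[
u_t\le\delta+\int_t^T(2\bar au_s+Cr_n)ds .
\]
Gronwall's lemma bounds $u$, and the same comparison bounds the difference of the initial means.

Let $\rho^1$ be the process $m^1$ computed with $\kappa=1$, and put $v_t=\max_i\E\sup_{s\le t}|\rho^{n,i}_s-\rho^i_s|$. Sum \eqref{eq:kolm} over $k$ and make the same replacements. Since $a^*$ is Lipschitz, we get $v_t\le C\int_0^t(v_s+u_s+r_n)ds$. This settles the case $\kappa=1$. If $\kappa=0$, the inflow in the equation for $m^{n,1}=P_\cdot(1,1)$ is at most $\bar a/(n-1)$, and the exit rates are compared in the same way.
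\end{proof}

\subsection{Principals' problem}

Closeness of the weights does not directly give closeness of the payoffs, because the cost of a deviation is merely integrable. The next lemma shows that large payments can be discarded. Let $V(\g')$ be the supremum of $J_\infty(\cdot,\g')$ over feasible contracts. Let $\g\wedge b$ be the contract with payments $\theta\wedge b$ and $\xi\wedge b$.

We use three elementary facts. First, if $d=(R-G_\infty(\g,\g'))^+$, the mixture of $\g$ and $\g^\circ$ in the proportion $1:d$ is feasible. Hence
\begin{equation}\label{eq:lagrange}
J_\infty(\g,\g')\le V(\g')+2C_0\big(R-G_\infty(\g,\g')\big)^+ .
\end{equation}
Second, take two contracts on the same filtered space, facing the same $\g'$. Linearizing $F$ gives
\begin{equation}\label{eq:linear}
Y_t-\tilde Y_t=\E\Big[\Gamma_{t,T}(\xi-\tilde\xi)+\int_t^T\Gamma_{t,s}(\theta_s-\tilde\theta_s)ds\,\Big|\,\cF_t\Big],\qquad 0<\Gamma_{t,s}\le1 .
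\end{equation}
Third, $A$ is nonincreasing in $y$, $B$ is nondecreasing in $y$, and both are Lipschitz uniformly in $\g'$. So $Y\ge\tilde Y$ implies $m\ge\tilde m$, and in general
\begin{equation}\label{eq:mlip}
\E\sup_t|m_t-\tilde m_t|\le C\int_0^T\E|Y_t-\tilde Y_t|dt .
\end{equation}

\begin{lemma}\label{lem:trunc}
There is $b$ with the following property. Let $\g,\g'$ be contracts, let $m$ be given by \eqref{eq:mf}, and let $w\ge e^{-\bar aT}$ be a bounded weight. Put $\Xi=\E[\int_0^T(\theta_t-b)^+dt+(\xi-b)^+]$. Then
\[
\cJ(w,\g)+\Xi\le V(\g')+2C_0\big(R-G_\infty(\g,\g')\big)^++\cJ(w,\g\wedge b)-\cJ(m,\g\wedge b).
\]
In particular, the payments of every mean field best response are at most $b$.
\end{lemma}

\begin{proof}
Take $b$ with right derivative $U'(b)>0$. By convexity,
\[
\cJ(w,\g)\le\cJ(w,\g\wedge b)-e^{-\bar aT}U'(b)\,\Xi .
\]
Let $\tilde m$ be the weight of $\g\wedge b$ in \eqref{eq:mf}. By \eqref{eq:linear} and \eqref{eq:mlip}, we have $\tilde m\le m$ and $\E\sup_t|m_t-\tilde m_t|\le C\Xi$, and the truncation lowers $G_\infty$ by at most $\Xi$. Since $m-\tilde m\ge0$ and $U\ge\min U$,
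\[
\cJ(m,\g\wedge b)\le\cJ(\tilde m,\g\wedge b)+C_1\Xi=J_\infty(\g\wedge b,\g')+C_1\Xi,
\]
where $C_1$ does not depend on $b$. Apply \eqref{eq:lagrange} to $\g\wedge b$, and choose $b$ with $e^{-\bar aT}U'(b)\ge C_1+2C_0+1$. This proves the inequality. For the last assertion take $w=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
(i) All $\g_n$ lie in one compact set $\cC_K$. Let $n_k\to\infty$, and take any convergent sequences of own and rival contracts in $\cC_K$. By Proposition \ref{prop:chaos} and Lemma \ref{lem:regular}, $G_{n_k}$ converges to $G_\infty$ along these sequences. Apply Proposition \ref{prop:usc} with $n=\infty$ and $w^{(k)}=m^{n_k,1}$. It shows that $\limsup_k J_{n_k}\le J_\infty$, with convergence when the own contract is fixed. So \eqref{eq:closed} holds with $J_{n_k}$ in the three middle terms and $J_\infty$ at both ends. This shows that a limit point $\g$ is an equilibrium. Taking $\tilde\g=\g$ gives the convergence of the payoffs.

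(ii) \emph{Step 1: the profile.} By Lemma \ref{lem:trunc}, the payments of $\g^*$ are at most $b$. The function $V$ is upper semicontinuous, by Lemmas \ref{lem:compact} and \ref{lem:regular} and Proposition \ref{prop:usc}. Let $\g_n$ be either $\g^*$ itself or a Brownian approximation from Proposition \ref{prop:dense}. We can arrange that its payments are at most $b$, that $\g_n\to\g^*$ and $\cK(\g_n)\to\cK(\g^*)$, and that
\begin{equation}\label{eq:choice}
G_\infty(\g_n,\g_n)\ge R-\tfrac1n,\qquad J_\infty(\g_n,\g_n)\ge V(\g^*)-\tfrac1n,\qquad V(\g_n)\le V(\g^*)+\tfrac1n .
\end{equation}
Put $\delta_n=(R-G_n(\g_n,\g_n))^+$ and $\hat\g_n=\g_n^{+\delta_n}$. Proposition \ref{prop:chaos} gives $\delta_n\le Cr_n$, where $r_n$ is computed for $\g_n$. Adding $\delta_n$ to all terminal payments adds $\delta_n$ to all continuation values and leaves the switching rates unchanged. So $\hat\g_n$ is feasible against itself. Since $U(x+\delta)-U(x)\le U(b+\delta)-U(b)$ for $x\le b$,
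\begin{equation}\label{eq:profile}
J_n(\hat\g_n,\hat\g_n)\ge J_n(\g_n,\g_n)-C\delta_n .
\end{equation}
The right side tends to $V(\g^*)$, by Propositions \ref{prop:usc} and \ref{prop:chaos}.

\emph{Step 2: deviations.} The bound on $J_n$ in Lemma \ref{lem:apriori}(c) also holds for informed deviations. So it suffices to consider deviations in a fixed $\cC_K$. Let $\tilde\g_n\in\cC_K$ be a feasible informed deviation against $\hat\g_n$. Proposition \ref{prop:chaos} gives
\begin{equation}\label{eq:dev}
G_\infty(\tilde\g_n,\g_n)\ge R-Cr_n,\qquad \E\sup_t|m^{n,1}_t-m^1_t|\le Cr_n .
\end{equation}
Every subsequence has a further subsequence along which $\tilde\g_n$ converges to some $\tilde\g$. This limit is feasible against $\g^*$, and Proposition \ref{prop:usc} gives
\[
\limsup\cJ(m^{n,1},\tilde\g_n)\le J_\infty(\tilde\g,\g^*)\le V(\g^*).
\]
Since the deviations were arbitrary, (ii) follows.

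(iii) Now the payments of $\g_n$ and of $\tilde\g_n\wedge b$ lie in $[\ell,b]$, where $U$ is bounded. In particular $r_n\le Cn^{-1/2}$. By \eqref{eq:choice}, \eqref{eq:profile} and Proposition \ref{prop:chaos}, the profile earns at least $V(\g^*)-Cn^{-1/2}$. Apply Lemma \ref{lem:trunc} to $(\tilde\g_n,\g_n)$ with $w=m^{n,1}$. By \eqref{eq:choice} and \eqref{eq:dev}, the deviation earns at most $V(\g^*)+Cn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brown}]
Every contract adapted to $W$ is an informed deviation, and $Y^i_0$ is deterministic. This gives the claim for $\kappa=1$. For $\kappa=0$ it bounds the gain of principal $i$ given $I_0=i$. If $k\ne i$, then $P_t(k,i)\le\bar aT/(n-1)$. So, given $I_0=k$, any contract earns at most $C/n$ because $U$ is bounded below, while $\hat\g_n$ earns at least $-C/n$ because its cost is bounded. Average over the law of $I_0$.
\end{proof}

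\begin{remark}
Limited liability is used only in (iii). For $D=\R$ we obtain $\e_n\to0$, and we do not know whether the rate $n^{-1/2}$ always holds. We make no claim about uniqueness of equilibria.
\end{remark}

\section{An example: necessity of lotteries and optimality of the rate}\label{sec:example}

Take $\kappa=0$, $R=\frac12$ and
\[
c(a)=a\log a-a+1\ \text{ on }[0,e^2],\qquad U(x)=6+x+M\,d(x)+d(x)^2,
\]
where $M\ge1$ and $d(x)$ is the distance from $x$ to $[0,1]$. Then $a^*(y)=e^y\wedge e^2$, and $c^*(y)=e^y-1$ for $y\le2$. We allow both $D=\R$ and $D=[0,\infty)$. In the first case Assumptions 2.4 and 4.2 of \cite{HRY} hold, with quadratic growth. The second is a case of limited liability.

Here it is expensive to keep the agent until $T$, and his exit rate is convex in his continuation value. A principal therefore wants to spread this value as early as possible.

\begin{theorem}\label{thm:example}
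For $M$ large enough and $T$ small enough, the following hold.

\emph{(i)} In every mean field equilibrium, $\xi$ takes values in $\{0,1\}$ and is $\cF_t$-measurable for every $t>0$, and $\frac14\le\Prob(\xi=1)\le\frac34$.

\emph{(ii)} The game \eqref{eq:intro}, with $\int\eta\,dW$ an arbitrary martingale and $Y_0\ge R$ arbitrary, has no equilibrium.

\emph{(iii)} Let $\g^*$ be a mean field equilibrium and let $0\le\delta_n\to0$. If $(\g^*)^{+\delta_n}$ is $\e_n$-Nash for $n$ principals for each $n$, then $\liminf_n\sqrt n\,\e_n>0$.
\end{theorem}

\begin{proof}
Let $T\le\frac14$. In this proof $C$ and $O(\cdot)$ denote absolute constants. Let $\g$ be a mean field equilibrium. All deviations in Steps 1--3 are evaluated against $\g$.

\emph{Step 1: payments lie in $[0,1]$.} The contract $(\theta,\xi)=(0,1)$ has $G_\infty\ge1-T\ge R+\frac14$ and $J_\infty\ge-C$. Also $V(\g)\le0$, because $U\ge6$. Mixing with this contract gives \eqref{eq:lagrange} with an absolute constant in place of $2C_0$.

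Let $\tilde\g$ be $\g$ with payments clipped to $[0,1]$, and put $\Xi=\E[\int_0^Td(\theta_t)dt+d(\xi)]$. Clipping a payment $x$ lowers $U$ by at least $(M-1)d(x)$. By \eqref{eq:linear} and \eqref{eq:mlip}, it changes $G_\infty$ and $m$ by at most $C\Xi$. Therefore
\[
V(\g)+e^{-\bar aT}(M-1)\Xi\le\cJ(m,\tilde\g)\le J_\infty(\tilde\g,\g)+C\Xi\le V(\g)+C\Xi .
\]
Fixing $M$ large gives $\Xi=0$.

Whenever all payments lie in $[0,1]$, we have $Y_t=\E[\xi|\cF_t]+O(T)$, both for $n=\infty$ and for finite $n$. For small $T$, all continuation values below thus lie in $[-\frac12,\frac32]$, and $a^*$ is the exponential function on their differences.

\emph{Step 2: the terminal payment is revealed at once.} Draw at time $T$ a variable $\chi\in\{0,1\}$ with conditional mean $\xi$, and pay $\chi$ instead of $\xi$. Since $U$ is affine on $[0,1]$, this changes neither $J_\infty$, nor $G_\infty$, nor $Y$ before $T$. For $t<T$ put
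\[
q_t=\E[\chi|\cF_t]=\E[\xi|\cF_t],\qquad \nu_t=\E[q_t(1-q_t)].
\]
The function $\nu$ is nonincreasing, and $\E|\chi-q_t|=2\nu_t$.

Let $\g^\chi$ be the contract with payments $(\theta,\chi)$ in the filtration $\cG_t=\cF_t\vee\sigma(\chi)$, and let $(Y^\chi,m^\chi)$ be its processes. Since $F(t,\cdot)$ is convex, $\E[Y^\chi_t|\cF_t]$ solves the equation of $Y$ with a larger wage. By \eqref{eq:linear}, $\g^\chi$ is feasible.

Write $Y^\chi_t-Y_t=\chi-q_t+\zeta_t$, and put $H_t=\int_t^T(\theta_s+F(s,Y_s))ds=O(T)$. Then
\[
\zeta_t=\E[H_t|\cG_t]-\E[H_t|\cF_t]+\E\Big[\int_t^T\big(F(s,Y^\chi_s)-F(s,Y_s)\big)ds\,\Big|\,\cG_t\Big].
\]
We have $\E[H_t|\cG_t]=\chi h_1+(1-\chi)h_0$, where $h_0,h_1=O(T)$ are $\cF_t$-measurable. So the first difference equals $(\chi-q_t)(h_1-h_0)$, and
\[
\E|\zeta_t|\le CT\nu_t+\bar a\int_t^T(2\nu_s+\E|\zeta_s|)ds .
\]
Since $\nu$ is nonincreasing, Gronwall's lemma gives $\E|\zeta_t|\le CT\nu_t$.

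Put $A_t=A(t,Y_t)$ and $A^\chi_t=A(t,Y^\chi_t)$. Then $A_t\ge e^{-2}$ and $A^\chi_t=A_te^{-(\chi-q_t)-\zeta_t}$. Define the pathwise continuation cost
\[
k_t:=\frac1{m_t}\Big(\int_t^Tm_s\big(U(\theta_s)-1\big)ds+m_TU(\chi)\Big)=6+\chi+O(T).
\]
Differentiating $m^\chi_tk_t$ in time gives
\begin{align*}
J_\infty(\g^\chi,\g)-J_\infty(\g,\g)&=\E\int_0^Tm^\chi_t(A^\chi_t-A_t)k_t\,dt\\
&\ge\int_0^T\Big(\E\big[A_t(e^{-(\chi-q_t)}-1)(6+\chi)\big]-CT\nu_t\Big)dt .
\end{align*}
On $[-1,1]$ we have $e^{-x}-1\ge-x+x^2/3$. Hence
\[
\E\big[(e^{-(\chi-q_t)}-1)(6+\chi)\,\big|\,\cF_t\big]\ge-q_t(1-q_t)+2q_t(1-q_t)=q_t(1-q_t).
\]
The gain is therefore at least $(e^{-2}-CT)\int_0^T\nu_tdt$. For small $T$, optimality forces $\nu_t=0$ for all $t\in(0,T)$. As $0\le\xi\le1$, this means that $\xi=q_t\in\{0,1\}$.

\emph{Step 3: proof of \emph{(i)} and \emph{(ii)}.} Put $q=\Prob(\xi=1)$. Then $G_\infty(\g,\g)=q+O(T)$ and $J_\infty(\g,\g)=-6-q+O(T)$. Feasibility gives $q\ge\frac12-CT$. Comparison with the constant contract $(0,\frac35)$, which is feasible for small $T$, gives $q\le\frac35+CT$. This proves (i).

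An equilibrium of \eqref{eq:intro} would define a contract $\g$, feasible against itself, whose continuation value is continuous and starts at or above $\frac12$. By (i), $\g$ is not an equilibrium in our sense: otherwise, on $\{\xi=0\}$, we would have $Y_t\le CT<\frac14$ for all rational $t>0$. So some feasible contract does strictly better against $\g$. Mix it with a little of $\g^\circ$, and apply Propositions \ref{prop:dense} and \ref{prop:usc} and Lemma \ref{lem:regular}. We obtain a bounded Brownian contract which is feasible and still does strictly better. By martingale representation it is a strategy in \eqref{eq:intro}, with deterministic $Y_0\ge R$. This contradiction proves (ii).

\emph{Step 4: proof of \emph{(iii)}.} Take $n$ independent copies of $(\g^*)^{+\delta_n}$. The common shift does not affect the switching rates, so we compute these without it, in the notation of Proposition \ref{prop:chaos}. Write $O_1(\cdot)$ for a bound in $L^1$, and put
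\[
s_n=\langle\xi^j-q\rangle,\qquad A^n_t=\big\langle e^{Y^{n,j}_t-Y^{n,1}_t}\big\rangle,\qquad A_t=A(t,Y^1_t).
\]
By Proposition \ref{prop:chaos}, $Y^{n,j}_t-Y^j_t$ and $m^{n,1}_t-m^1_t$ are $O_1(T/\sqrt n)$. For $t>0$ we have $e^{Y^j_t}=1+(e-1)\xi^j+O(T)$, with independent and identically distributed remainders for $j\ge2$. Also $Y^1_t=\xi^1+O(T)$. Therefore
\begin{equation}\label{eq:rate}
A^n_t-A_t=(e-1)e^{-\xi^1}s_n+O_1(T/\sqrt n).
\end{equation}

Let $\Psi^n$ be the pathwise payoff of principal $1$. Let $\Upsilon^n=\xi^1+\delta_n+\int_0^T(\theta^1_t+A^n_t-1)dt$, whose mean is the agent's value. Define $\Psi$ and $\Upsilon$ in the same way with $m^1$ and $A_t$; they depend only on the lotteries of principal $1$. The derivative of $m^{n,1}-m^1$ is $-(A^n_t-A_t)+O_1(T/\sqrt n)+O(1/n)$, and $U(\xi^1+\delta_n)=6+\xi^1+o(1)$. So \eqref{eq:rate} yields
\begin{align*}
\Psi^n-\Psi&=T(e-1)(6+\xi^1)e^{-\xi^1}s_n+O_1\big((T^2+o(1))/\sqrt n\big),\\
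\Upsilon^n-\Upsilon&=T(e-1)e^{-\xi^1}s_n+O_1(T^2/\sqrt n).
\end{align*}

Principal $1$ now correlates her lottery with those of her rivals. Replace $\Prob$ by $Z\cdot\Prob$, where
\[
Z=1-(\xi^1-q)\big(\one_{\{s_n>0\}}-\Prob(s_n>0)\big)\in(0,2).
\]
This density has conditional mean one given her own lotteries, and also given those of the rivals. By (i) it is measurable at every time $t>0$, so conditional expectations at such times do not change. Hence it defines an informed deviation, with the same random variables $\Psi^n$ and $\Upsilon^n$. We have $\E[(Z-1)\Psi]=\E[(Z-1)\Upsilon]=0$ and, for any function $g$,
\[
\E\big[(Z-1)g(\xi^1)s_n\big]=q(1-q)\big(g(0)-g(1)\big)\,\E s_n^+ .
\]
Both $g(x)=(6+x)e^{-x}$ and $g(x)=e^{-x}$ satisfy $g(0)>g(1)$. By the central limit theorem, $\sqrt n\,\E s_n^+\to\sqrt{q(1-q)/(2\pi)}$. So the deviation raises both her payoff and the agent's value by at least $(c_0T-CT^2-o(1))/\sqrt n$, where $c_0>0$ is absolute. For small $T$ and large $n$ it is therefore feasible, and it gains at least $c_0T/(2\sqrt n)$.
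\end{proof}

\end{document}
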